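# Large-data stopping and the exact decay law for a tracer particle in an ideal Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hamiltonian friction model of Fröhlich, Gang and Soffer, the particle was known to stop for small data and weak coupling, with speed $O(t^{-1/2-\delta})$ for every $\delta<\delta^*\approx0.66$. Under the Wiener condition we remove the smallness of the data, with a coupling threshold independent of the data. For small data we remove the weak coupling assumption. In both cases the velocity equals $\Lambda t^{-1-\nu}$ to leading order, where $\nu=\delta^*-\frac12$ solves an explicit equation. The exponent is optimal.

## 1. Introduction

Let $W$ be a real radial Schwartz function on $\mathbb R^3$, and let $g\in\mathbb R$, $M>0$. We study
$$
i\partial_tu=-\Delta u+W(x-X_t)(1+gu),\qquad \dot X=v,\qquad M\dot v=\int\nabla W(x-X_t)\,(2\operatorname{Re}u+g|u|^2)\,dx. \tag{1.1}
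$$
This is the system of [EG] without external potential. Here $2m=1$, their field is $\sqrt{\rho_0}\,u$, and $M$ is the particle mass divided by $\rho_0$. We take $X_0=0$ and write $\langle x\rangle=1+|x|$ and $(f_1,f_2)=\int\bar f_1f_2$.

Picard iteration and the bound $\|u_t\|_2\le\|u_0\|_2+t\|W\|_2$ give a global, locally Lipschitz flow on $\mathbb R^6\times L^2$. It preserves $H^1$ and the energy
$$
\tfrac M2|v|^2+\|\nabla u\|_2^2+\int W(x-X)(2\operatorname{Re}u+g|u|^2)\,dx .
$$

### Previous results

Assume $\int W\ne0$. For $g=0$, Fröhlich, Gang and Soffer [FGS] proved $|v(t)|\lesssim t^{-1/2-\delta}$ for each $\delta<\delta^*$, if the data are small depending on $\delta$. The number $\delta^*\approx0.66$ is the threshold of their contraction argument. Egli and Gang [EG] extended this to small $g\ge0$. The survey [F] still states this small-data theorem, and I know of no stronger one. The results for related models in [KK, FG2, L] are also perturbative.

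Fröhlich and Gang [FG1, §4, Remark (2)] conjectured, for $g=0$, that $|v(t)|\sim t^{-1/2-\delta}$ with an exponent $\delta>\frac12$ independent of the data, as soon as $\langle x\rangle^3u_0$ and $\nabla u_0$ belong to $L^2$.

### New results

Let $h=-\Delta+gW$. We call $(g,M)$ *admissible* if the following three conditions hold.

**(A1)** $h\ge0$, and zero is neither an eigenvalue nor a resonance of $h$.

Then $hu_*=-W$ has a unique solution vanishing at infinity. It is smooth, real and radial, with $\nabla u_*\in H^2$. Setting $\phi=1+gu_*$, we have $u_*=-(-\Delta)^{-1}(W\phi)$.

**(A2)** $A:=\int W\phi\neq0$.

**(A3)** $D(p)\ne0$ for $p\in i\mathbb R\setminus\{0\}$, where
$$
D(p)=Mp+\int_0^\infty e^{-pt}\gamma(t)\,dt,\qquad \gamma(t)=2\operatorname{Re}\,(h\partial_1u_*,e^{-ith}\partial_1u_*).
$$

Let $\nu\approx0.16$ be the unique root in $(0,\frac12)$ of
$$
\Gamma(\tfrac12-\nu)=\sqrt\pi\,(1+2\nu)\,\Gamma(1-\nu).
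$$
We show in §7 that $\nu<\frac14$ and $\delta^*=\frac12+\nu$. A solution obeys the *stopping law* if there is $\Lambda\in\mathbb R^3$ such that, for every $\epsilon>0$, as $t\to\infty$,
$$
v(t)=\Lambda t^{-1-\nu}+O(t^{-5/4+\epsilon}),\qquad \big\|\langle y\rangle^{-3}\big(u_t(X_t+y)-u_*(y)\big)\big\|_2=O(t^{-1/2}). \tag{1.2}
$$
In particular, $X_t$ converges.

**Theorem 1 (arbitrary data).** Suppose $\widehat W$ has no real zeros (the Wiener condition). There is $g_0=g_0(W,M)>0$ such that, for $|g|\le g_0$, every solution with $v_0\in\mathbb R^3$, $u_0\in H^1$ and $\langle x\rangle^3u_0\in L^2$ obeys (1.2).

**Theorem 2 (arbitrary coupling).** If $(g,M)$ is admissible, every solution with $|v_0|+\|\langle x\rangle^3u_0\|_2$ sufficiently small obeys (1.2).

**Theorem 3 (optimality).** For every admissible $(g,M)$ there are arbitrarily small Schwartz data with $\Lambda\ne0$.

For small $g$, (A1) and (A2) follow from $\int W\neq0$. Condition (A3) is not listed in [FGS, EG], but both use it: their kernel expansion ([FGS, Proposition 4.1], [EG, Lemma 5.1]) forces $1/D$ to be bounded near each point of $i\mathbb R\setminus\{0\}$.

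If $W\ge0$ and $W\not\equiv0$, then (A1) and (A2) hold for every $g\ge0$, since $h\ge-\Delta$ and $A=\int W\phi^2+g\|\nabla u_*\|_2^2$. Given (A1) and (A2), condition (A3) holds for all large $M$. Indeed, by (3.8), $\operatorname{Re}D(i\omega)$ is independent of $M$ and positive for small $\omega\neq0$, while $|D(i\omega)|\ge M|\omega|-\|\gamma\|_1$.

Under the Wiener condition, Theorems 1 and 3 establish the conjectured universal law, with the proviso that $\Lambda$ can vanish. It does so when $v_0=0$ and $u_0$ is even. We do not prove that $\Lambda\neq0$ generically, and we do not treat large data and large $g$ together.

The proof has three parts. A Liouville theorem shows that every solution becomes slow (§§2, 4). A maximum principle then gives decay faster than $t^{-1/2}$ (§§5, 6). Finally, the Mellin transform gives the exact law (§§7, 8). The use of finite radiated energy with a Wiener condition goes back to [KSK] for the wave equation. The kernel $K$ below and the subtraction in (7.2) come from [FGS, EG].

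## 2. A curve that does not radiate is at rest

For $Y:\mathbb R\to\mathbb R^3$ define the tempered distribution
$$
\mathcal R_Y(\varphi)=\int_{\mathbb R}(e^{is\Delta}\varphi)(Y_s)\,ds .
$$
The integrand is $O(\langle s\rangle^{-3/2})$, uniformly in $Y$.

**Proposition 2.1.** Suppose $\dot Y$ is Lipschitz and $|\dot Y|$ attains its maximum. If $\mathcal R_Y=0$, then $Y$ is constant.

*Proof.* Suppose $V=\max|\dot Y|>0$, and let $v_*$ be a value of $\dot Y$ with $|v_*|=V$. We show that the closed set $\{\dot Y=v_*\}$ is open. By translation invariance assume $Y_0=0$ and $\dot Y_0=v_*$. Then $c(s)=Y_s/s$ satisfies $|c|\le V$ and $|c(s)-v_*|\lesssim\min(1,|s|)$.

Let $H$ be a harmonic polynomial with $H(v_*)=0$. For $\epsilon>0$, its Appell transform
$$
\varphi_\epsilon(s,x)=(s-i\epsilon)^{-3/2}\exp\Big(\frac{i|x|^2}{4(s-i\epsilon)}\Big)H\Big(\frac{x}{s-i\epsilon}\Big)
$$
solves the free Schrödinger equation with Schwartz data. Hence $\int\varphi_\epsilon(s,sc(s))\,ds=0$.

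Also $\int\varphi_\epsilon(s,sv_*)\,ds\to0$ as $\epsilon\to0$. To see this, replace $[-1,1]$ by the lower unit semicircle and use $H(v_*)=0$. The difference of the two integrands is $O(|s|^{-3/2}\min(1,|s|))$ uniformly in $\epsilon$, because $|s/(s-i\epsilon)|\le1$ and the exponential has modulus at most one. Dominated convergence gives
$$
\int_{\mathbb R}\omega(s)H(c(s))\,ds=0,\qquad \omega(s)=(s-i0)^{-3/2}e^{is|c(s)|^2/4}. \tag{2.1}
$$

Subject to $H(v_*)=0$, the left side is continuous in the $C^1$ norm of $H$ on $\{|x|\le V\}$. Expanding in harmonic polynomials, we may therefore use
$$
H_\delta(x)=1-\frac{\delta V}{|x-(1+\delta)v_*|},\qquad\delta>0.
$$
On the ball, $0\le H_\delta\le1$, and $H_\delta(x)\to1$ as $\delta\to0$ for $x\ne v_*$. For $|s|\le V^{-2}$,
$$
\operatorname{Re}\big(e^{i\pi/4}\omega(s)\big)=|s|^{-3/2}\cos\big(\tfrac\pi4+\tfrac14|s||c(s)|^2\big)\ge\tfrac12|s|^{-3/2}.
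$$
Thus (2.1) and Fatou's lemma give
$$
\int_{|s|\le V^{-2}}|s|^{-3/2}\,\mathbf 1_{c(s)\ne v_*}\,ds\le2\int_{|s|>V^{-2}}|s|^{-3/2}\,ds<\infty .
$$
So $c(s_\pm)=v_*$ for some $s_-<0<s_+$. Since $c(s)$ is an average of $\dot Y$, strict convexity of the ball gives $\dot Y=v_*$ on $[s_-,s_+]$.

It follows that $Y_s=sv_*$ for all $s$. But then $\mathcal R_Y(\varphi)$ is a nonzero multiple of the integral of $\widehat\varphi$ over the sphere $|k|^2=k\cdot v_*$. This contradicts $\mathcal R_Y=0$. ∎

## 3. Linear estimates

Let $\mathcal H$ be the space with norm $\|f\|=\|\langle y\rangle^{-5}f\|_2$. It contains the polynomials of degree at most three. We write $f^\pm$ for the even and odd parts of $f$. For functions of time, $*$ is convolution on $[0,t]$ and a tilde denotes the Laplace transform.

Let $\mathcal K$ be the convolution algebra of functions that are $O(t^{-1/2}\langle t\rangle^{-1})$. We repeatedly use the following fact.

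**(C)** Convolution with a kernel that is $O(\langle t\rangle^{-p})$, $p>1$, preserves the bound $O(\langle t\rangle^{-q})$ for $0\le q\le p$. The same holds for kernels in $\mathcal K$, with $p=\frac32$.

### 3.1 Propagators

Put $\kappa=-i(4\pi i)^{-3/2}$ and define operators on $\mathcal H$ by
$$
T(\tau)=-ie^{i\tau\Delta}W,\qquad T_c=e^{ic\cdot y/2}\,T\,e^{-ic\cdot y/2},\qquad Z=\nabla_cT_c|_{c=0}=\tfrac i2[y,T]=\tau\nabla T.
$$
The free group maps $L^1\cap L^2$ to $L^2+L^\infty$ with norm $O(\langle\tau\rangle^{-3/2})$. Therefore, uniformly in $c\in\mathbb R^3$,
$$
\|\partial_c^nT_c(\tau)\|\lesssim\langle\tau\rangle^{-3/2},\qquad|n|\le3. \tag{3.1}
$$
Expanding the kernel $\kappa\tau^{-3/2}e^{i|y-y'|^2/4\tau}W(y')$ of $T$ for $\tau\geq1$, and using (3.1) for $\tau\le1$, gives
$$
Tf=\kappa\tau^{-3/2}\!\int\! Wf+O(\tau^{-3/2}\langle\tau\rangle^{-1}\|f\|),\qquad Z\phi=\tfrac i2\kappa A\tau^{-3/2}y+O(\tau^{-3/2}\langle\tau\rangle^{-1}). \tag{3.2}
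$$
In particular, $T=O(\langle\tau\rangle^{-5/2})$ on odd functions.

Under (A1), the Jensen–Kato theorem [JK] gives $\|\langle y\rangle^{-5}e^{-i\tau h}\langle y\rangle^{-5}\|_{L^2\to L^2}\lesssim\langle\tau\rangle^{-3/2}$. Hence $R(\tau)=-ie^{-i\tau h}W$ is $O(\langle\tau\rangle^{-3/2})$. By Duhamel's formula,
$$
\mathcal G:=1+gR\,*\,=(1-gT*)^{-1},\qquad \mathcal G[e^{it\Delta}f]=e^{-ith}f .
$$
Multiplication by $\tau$ is a derivation for convolution, so $\tau R=(\delta_0+gR)*(\tau T)*(\delta_0+gR)$. Thus $R=O(\langle\tau\rangle^{-5/2})$ on odd functions.

The operator $Q=1+g\int_0^\infty R$ is the inverse of $1-g\int_0^\infty T=1+g(-\Delta)^{-1}W$. It preserves parity and real functions, and $Q1=\phi$. Since $\phi\,\partial_jW=(1+gW(-\Delta)^{-1})\partial_j(W\phi)$,
$$
(\phi\,\partial_jW,Qy_k)=(\partial_j(W\phi),y_k)=-A\delta_{jk}. \tag{3.3}
$$

Let $S(t)=e^{it\Delta}\nabla u_*$. It is bounded, tends to zero in $\mathcal H$, and satisfies $S'=-Z\phi/t$. Hence
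$$
S(t)=\tfrac i3\kappa At^{-3/2}y+O(t^{-5/2}),\qquad\int_0^\infty S=\int_0^\infty Z\phi=i\zeta, \tag{3.4}
$$
where $\zeta=-\frac12[y,(-\Delta)^{-1}W]\phi$ is real.

Define $\mathcal Lf=2\operatorname{Re}(\phi\nabla W,f)$. This functional vanishes on even functions. From $h\nabla u_*=-\phi\nabla W$ and rotation invariance,
$$
\mathcal L\big(\xi\cdot\mathcal GS(t)\big)=-\gamma(t)\,\xi,\qquad\xi\in\mathbb R^3. \tag{3.5}
$$
The decay of $R$ on odd functions gives $\mathcal GS=\frac i3\kappa At^{-3/2}Qy+O(t^{-5/2})$. Also $\int_0^\infty\mathcal GS=iQ\zeta$. Consequently
$$
\gamma(t)=-\tfrac23at^{-3/2}+O(t^{-5/2}),\qquad\int_0^\infty\gamma=0,\qquad a:=\frac{A^2}{\sqrt2\,(4\pi)^{3/2}}. \tag{3.6}
$$

### 3.2 The linear memory equation

Put $j(t)=(\pi t)^{-1/2}$ and $b=\frac43\sqrt\pi\,a$. By (3.6),
$$
\int_0^t\gamma=bj(t)+q(t)\quad\text{with } q\in\mathcal K, \tag{3.7}
$$
$$
D(p)=Mp+b\sqrt p+p\,\tilde q(p). \tag{3.8}
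$$
Let $K$ solve $MK'+\gamma*K=0$ with $K(0)=1/M$, so that $\tilde K=1/D$. For any velocity $v$, setting $N:=M\dot v+\gamma*v$, we have
$$
v=Mv_0K+K*N,\qquad\dot v=M^{-1}N+K'*N+Mv_0K'. \tag{3.9}
$$

**Lemma 3.1.** If $(g,M)$ is admissible, then
$$
K_1:=K-j/b\in\mathcal K,\qquad |K'|\lesssim\langle t\rangle^{-3/2},\qquad\int_0^\infty K'=-1/M.
$$
Under the Wiener condition, $(g,M)$ is admissible for small $|g|$, and all constants in §§3.1–3.2 are uniform in such $g$.

*Proof.* The function
$$
k_0(t)=\frac1\pi\int_0^\infty e^{-rt}\frac{M\sqrt r}{M^2r+b^2}\,dr
$$
belongs to $\mathcal K$ and has Laplace transform $(M\sqrt p+b)^{-1}$. With $f=M^{-1}(q-bk_0*q)\in\mathcal K$, we have $D=(Mp+b\sqrt p)(1+\tilde f)$.

Since $\gamma$ is the cosine transform of a positive measure, $\operatorname{Re}D>0$ for $\operatorname{Re}p>0$. Together with (A3) and $\tilde f(0)=0$, this shows that $1+\tilde f\ne0$ on $\operatorname{Re}p\ge0$. For $f\in L^1$ with this property, the Paley–Wiener theorem [GLS, Chapter 2] gives $\rho\in L^1(0,\infty)$ with $(1+\tilde f)(1+\tilde\rho)=1$.

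Now $t\rho=-(\delta_0+\rho)*(\delta_0+\rho)*(tf)$. As $|tf|\lesssim\min(t^{1/2},t^{-1/2})$, this first gives $|t\rho|\lesssim\min(t^{1/2},1)$. Convolution with an integrable function that is $O(1/t)$ preserves the bound $O(t^{-1/2})$. The same identity therefore gives $\rho\in\mathcal K$. The assertions follow from the continuity of $K'$ and the formulas
$$
\tilde K_1=-b^{-1}(M+\tilde q)\tilde k_0(1+\tilde\rho),\qquad M\widetilde{K'}=(1-b\tilde k_0)(1+\tilde\rho)-1 .
$$

At $g=0$ we have $\gamma(t)=\frac23(2\pi)^{-3}\int|\widehat W|^2\cos(t|k|^2)\,dk$. The Wiener condition thus gives $\operatorname{Re}D(i\omega)>0$ for $\omega\ne0$. For small $g$, (A1) holds and the Neumann series bounds $R$ uniformly. The quantities $A$ and $\gamma(t)$ are continuous at $g=0$. By dominated convergence, $f$ is continuous there as an element of $L^1$. Invertibility is an open condition in the algebra $\mathbb C\delta_0+L^1$, and inversion is continuous. This gives (A3) and a uniform bound on $\|\rho\|_1$, hence uniformity of all the constants. ∎

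### 3.3 The moving frame

For $0\le s<t$ we always write
$$
\tau=t-s,\qquad c=\frac{X_t-X_s}{\tau},\qquad\theta=\frac{\tau|c|^2}4,\qquad U(t,s)=e^{i\theta}T_c(\tau).
$$
The operator $U(t,s)$ is $T(\tau)$ followed by translation by $X_t-X_s$. Duhamel's formula gives $u_t(X_t+\cdot)=w_t+\eta_t$, where
$$
w_t=\int_0^tU(1+gw_s)\,ds,\qquad\eta_t=\eta_t^0+g\int_0^tU\eta_s\,ds,\qquad\eta^0_t=(e^{it\Delta}u_0)(X_t+\cdot). \tag{3.10}
$$
Put $\psi=1+gw$. Since $\nabla W$ is odd,
$$
M\dot v=2\operatorname{Re}(\psi^+\nabla W,w^-)+F,\qquad F:=2\operatorname{Re}(\psi\nabla W,\eta)+g(\eta\nabla W,\eta). \tag{3.11}
$$

**Lemma 3.2.** Let $d=\|\langle x\rangle^3u_0\|_2$. Suppose that either

1. $|g|$ is small, the trajectory being arbitrary; or
2. (A1) holds and $|v(t)|\le B_1\langle t\rangle^{-1/2}$ on $[0,t_*]$, where $B_1=B_1(g,W)$ is small.

Then, for all $t$ in case 1 and on $[0,t_*]$ in case 2,
$$
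\|w_t\|\le C,\qquad\|\eta_t\|\le Cd\langle t\rangle^{-3/2},\qquad|F(t)|\le C(d+d^2)\langle t\rangle^{-3/2}.
$$
The constant $C$ is independent of the solution and of $t_*$, and also of $g$ in case 1.

*Proof.* We have $\|\eta_t^0\|\lesssim d\langle t\rangle^{-3/2}$. In case 1, solve (3.10) by Neumann series, using (3.1) and (C). In case 2, $|c|\le2B_1$ and $\theta\le B_1^2$, so $\|U-T\|\lesssim B_1\langle\tau\rangle^{-3/2}$. Write $U=T+(U-T)$, apply $\mathcal G$, and again use Neumann series. ∎

## 4. Every solution becomes slow

**Proposition 4.1.** Assume the Wiener condition. For each $\epsilon>0$ there is $g(\epsilon)>0$ such that, if $|g|\le g(\epsilon)$, every solution with data as in Theorem 1 satisfies $\limsup_{t\to\infty}|v(t)|\le\epsilon$.

*Proof.* Constants here are independent of the solution and of small $g$. For Schwartz $\varphi$ we use the standard bound
$$
|e^{is\Delta}\varphi(x)|+\|(e^{is\Delta}\varphi)(x+\cdot)\|\le C_\varphi\langle s\rangle^{-3/2}\big\langle x/\langle s\rangle\big\rangle^{-3}. \tag{4.1}
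$$

*Step 1: bounds at late times.* For small $g$, energy conservation and Sobolev's inequality show that $v$ and $\|\nabla u\|_2$ are bounded along each solution. So $\mathsf u_t=u_t(X_t+\cdot)$ is bounded in the norm $\|f\|_*=\|f\|+\|\nabla f\|$.

In this norm $U=O(\langle\tau\rangle^{-3/2})$, and $\eta_t^0\to0$ by dispersion and density. Taking the upper limit in
$$
\mathsf u_t=\eta_t^0+\int_0^tU1\,ds+g\int_0^tU\mathsf u_s\,ds
$$
gives $\|\mathsf u_t\|_*\le C$ for large $t$. At such times $|\dot v|\lesssim\|\mathsf u_t\|\lesssim1$. Thus $|X_t-X_s|\ge\frac12|v(t)|\tau$ for $\tau\le|v(t)|/C$. By (4.1) with $\varphi=W$, we get $\int_0^t\|U1\|\,ds\lesssim\langle v(t)\rangle^{-1/2}$. Hence, for large $t$,
$$
\|\mathsf u_t\|\lesssim|g|+\langle v(t)\rangle^{-1/2},\qquad \frac d{dt}\|\nabla u\|_2^2=2\operatorname{Im}\big[g(\nabla\mathsf u,\mathsf u\nabla W)-(\mathsf u,\Delta W)\big]=O(\|\mathsf u_t\|). \tag{4.2}
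$$

*Step 2: a limit curve.* Let $V=\limsup|v|$, and choose $t_n\to\infty$ with $|v(t_n)|\to V$. Along a subsequence, $X_{t_n+s}-X_{t_n}\to Y_s$ in $C^1_{\rm loc}$, where
$$
Y_0=0,\qquad|\dot Y|\le|\dot Y_0|=V,\qquad|\ddot Y|\le C .
$$

Let $f_s=W(\cdot-X_s)(1+gu_s)$. The integrals $\int_0^te^{-is\Delta}f_s\,ds=i(e^{-it\Delta}u_t-u_0)$ are bounded in $\dot H^1$. So the functional $\varphi\mapsto\int_0^\infty(f_s,e^{is\Delta}\varphi)\,ds$ on Schwartz functions is bounded in the $\dot H^{-1}$ norm. Apply it to $e^{-it_n\Delta}\varphi(\cdot-X_{t_n})$, which tends weakly to zero in $\dot H^{-1}$ by dispersion. Passing to the limit with (4.1) and Step 1 gives
$$
|\mathcal R_Y(W*\varphi)|\le C_\varphi|g|\,\Sigma_0,\qquad\Sigma_r:=\int_{|s|\ge r}\langle s\rangle^{-3/2}\big\langle Y_s/\langle s\rangle\big\rangle^{-3}ds. \tag{4.3}
$$

*Step 3: fast limit curves.* Suppose $V$ is large, and put $\delta=|g|+V^{-1/2}$. At late times the interaction energy is $O(1)$. While $|v|\ge V/2$, (4.2) shows that $\|\nabla u\|_2^2$ changes at rate $O(\delta)$. Energy conservation and a continuity argument give
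$$
|\dot Y_s|\ge V/2,\qquad|\ddot Y_s|\lesssim\delta\qquad\text{for }|s|\le r_1:=V^2/(C\delta).
$$
For $1\le r\le r_1$, integrate the inequality
$$
\frac{d^2}{ds^2}(r^2+|Y|^2)^{1/2}\ge\frac{r^2|\dot Y|^2}{(r^2+|Y|^2)^{3/2}}-|\ddot Y|
$$
over $[-r,r]$. This yields
$$
\int_{-r}^r\langle Y_s/r\rangle^{-3}ds\lesssim r/V+\delta r^2/V^2.
$$
Summing over dyadic ranges, and bounding the contribution of $|s|\ge r_1$ by $Cr_1^{-1/2}$, we obtain
$$
V\Sigma_r\lesssim\langle r\rangle^{-1/2}+\delta^{1/2}\qquad(r\ge0). \tag{4.4}
$$

*Step 4: conclusion.* If the proposition fails, there are $g_n\to0$ and limit curves $Y^n$ with $V_n>\epsilon$.

Suppose a subsequence of $V_n$ is bounded. A further subsequence of $Y^n$ converges to a nonconstant curve $Y$ with Lipschitz velocity and maximal speed at $s=0$. By (4.3), $\mathcal R_Y(W*\varphi)=0$ for all Schwartz $\varphi$. The functions $W*\varphi$ include all those with Fourier transform in $C_c^\infty$, so $\mathcal R_Y=0$. This contradicts Proposition 2.1.

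Suppose instead that $V_n\to\infty$. We may assume $\dot Y_0^n/V_n\to\mathbf e$. By (4.3) and (4.4), $V_n\mathcal R_{Y^n}(W*W)\to0$. On the other hand, fix $r$ and substitute $s=x/V_n$. By dominated convergence, the contribution of $|s|\le r$ tends to
$$
\int_{\mathbb R}(W*W)(x\mathbf e)\,dx=(2\pi)^{-2}\int_{k\perp\mathbf e}|\widehat W(k)|^2dk>0 .
$$
By (4.4), the rest is $O(\langle r\rangle^{-1/2})+o(1)$. For large $r$ this is a contradiction. ∎

## 5. The effective equation

Let $(g,M)$ be admissible, $\frac12<\alpha<1$ and $B,E>0$. Assume that either $\alpha<\frac34$ or $B\le E$. Put
$$
\lambda(t)=B\langle t\rangle^{-\alpha},\qquad\mu(t)=\lambda(t)+\langle t\rangle^{-1/2}.
$$
We work on an interval $[0,t_*]$ on which
$$
|v|\le\lambda,\qquad\|w\|\le E,\qquad|F|\le B\langle t\rangle^{-3/2}. \tag{H}
$$
Constants may depend on $\alpha$, $E$ and the constants of §3, but not on $B$ or $t_*$. Functions without an argument are evaluated at $t$.

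Let $m(\theta)=\cos\theta-\sin\theta$ and
$$
\mathcal N(t)=\int_0^t(m(\theta)-1)\,c\,\tau^{-3/2}ds-\tfrac23t^{-3/2}X_t .
$$

**Proposition 5.1.** Under (H), we have $\|w-u_*\|\lesssim\mu$ and $|N|+|\dot v|\lesssim\lambda\mu$. For $t\ge1$,
$$
N=F+a\mathcal N+O(\lambda\mu^{3/2}). \tag{5.1}
$$

*Proof.* The weights $\lambda$, $\mu$ and $\lambda\mu$ are comparable to positive combinations of powers $\langle t\rangle^{-q}$ with $q<\frac32$. So (C) applies to them. Moreover,
$$
\int_0^t\lambda\lesssim t\lambda,\qquad\int_0^t\mu\lesssim t\mu,\qquad\int_0^t\lambda\mu\lesssim\langle t\rangle^{3/2}\lambda\mu. \tag{5.2}
$$
Since $\lambda$ decreases, $|c|\le t^{-1}\int_0^t\lambda\lesssim\lambda(t)$ for all $s$. Thus $|e^{i\theta}-1|\lesssim\min(1,\lambda^2\tau)$. Splitting at $s=t/2$ gives
$$
\int_0^t|e^{i\theta}-1|\tau^{-3/2}ds\lesssim\lambda,\qquad\int_0^t|e^{i\theta}-1|\tau^{-3/2}\mu(s)\,ds\lesssim\lambda\mu. \tag{5.3}
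$$

*Step 1: expansion of the field.* Put $z=w-u_*$, so that $\psi=\phi+gz$. Since $u_*=\int_0^\infty T\phi$,
$$
z=gT*z+\mathcal E,\qquad\mathcal E=\int_0^t(U-T)\psi_s\,ds-\int_t^\infty T\phi\,d\tau. \tag{5.4}
$$
The first integral is $O(\lambda)$. The second is even and $O(\langle t\rangle^{-1/2})$. As $z=\mathcal G\mathcal E$,
$$
\|\mathcal E\|+\|z\|\lesssim\mu,\qquad\|\mathcal E^-\|+\|z^-\|\lesssim\lambda .
$$

Split $U=U^++U^-$, where $U^\pm=\frac12e^{i\theta}(T_c\pm T_{-c})$. Then $U^+$ preserves parity and $U^-$ reverses it. By (3.1),
$$
U^+=e^{i\theta}T+O(\lambda^2\langle\tau\rangle^{-3/2}),\qquad U^-=e^{i\theta}c\cdot Z+O(\lambda^3\langle\tau\rangle^{-3/2}),
$$
and also $U^-=O(\lambda\langle\tau\rangle^{-3/2})$. Define
$$
\sigma=\int_0^t(e^{i\theta}-1)\tau^{-3/2}ds-2t^{-1/2},\qquad n=\int_0^t(e^{i\theta}-1)\,c\,\tau^{-3/2}ds-\tfrac23t^{-3/2}X_t .
$$
For $t\ge1$ we have $|\sigma|\lesssim\mu$ and $|n|\lesssim\lambda\mu$. Taking the even part of $\mathcal E$ and using (3.2) and (5.3), we find
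$$
\mathcal E^+=\kappa A\sigma+O(\mu^2)\qquad(t\ge1). \tag{5.5}
$$

The odd part is $\mathcal E^-=g\int_0^t(U^+-T)z_s^-\,ds+\int_0^tU^-\psi_s^+\,ds$. The first integral is $O(\lambda^3)$, because $T=O(\langle\tau\rangle^{-5/2})$ on odd functions. By (5.3),
$$
\mathcal E^-=\int_0^tc\cdot Z\phi\,ds+\int_0^t(e^{i\theta}-1)\,c\cdot Z\phi\,ds+g\int_0^tc\cdot Zz_s^+\,ds+O(\lambda^2\mu).
$$
Integration by parts turns the first term into $S*v-S(t)\cdot X_t$, where the convolution includes the scalar product.

Put $\mathcal E_1=\mathcal E^--S*v$. Then $\|\mathcal E_1\|\lesssim\lambda\mu$. This follows from the expansion when $\mu\le1$, and from $\|\mathcal E^-\|\lesssim\lambda$ otherwise. By (3.2) and (3.4),
$$
\mathcal E_1=\tfrac i2\kappa A\,n\cdot y+g\int_0^tc\cdot Zz_s^+\,ds+O(\lambda\mu^2)\qquad(t\ge1). \tag{5.6}
$$
Now $z^-=(\mathcal GS)*v+\mathcal G\mathcal E_1$. Hence (3.5) and (3.11) give
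$$
N=F+\mathcal L\mathcal G\mathcal E_1+2g\operatorname{Re}(z^+\nabla W,z^-). \tag{5.7}
$$
Thus $|N|\lesssim\lambda\mu$, and (3.9) gives $|\dot v|\lesssim\lambda\mu$.

*Step 2: slow variation.* Let $t\ge1$ and $\mu\le1$. On $[t/2,t]$ we have $|v(t)-v(s)|\lesssim\lambda\min(1,\mu\tau)$. With (5.2), this gives
$$
\int_0^t|v(t)-v(s)|\tau^{-3/2}ds\lesssim\lambda.
$$
At fixed $\tau$, we have $\partial_tc=(v(t)-v(s))/\tau$ and $|\partial_t\theta|\lesssim\lambda|v(t)-v(s)|$. Differentiating $\sigma$ and $n$, with $\tau$ as the integration variable, therefore gives
$$
|\dot\sigma|\lesssim\mu^2,\qquad|\dot n|\lesssim\lambda\mu^2. \tag{5.8}
$$

We will use the following rule at times with $\mu(t)\le\frac12$. At such times the preceding bounds hold throughout $[t/2,t]$. Suppose $\|f(s)\|\lesssim\omega(s)$ on $[0,t]$, and that for some $f_*$,
$$
\|f(s)-f_*\|\lesssim\omega(t)\big(\mu^{1/2}+\min(1,\mu\tau)\big)\quad\text{on }[t/2,t].
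$$
If $k=O(\langle\tau\rangle^{-p})$ with $p\ge\frac32$, then
$$
k*f=\Big(\int_0^\infty k\Big)f_*+O\Big(\omega\mu^{1/2}+t^{-p}\int_0^t\omega\Big). \tag{5.9}
$$
To prove this, split at $t/2$ and use $\int_0^\infty\tau^{-3/2}\min(1,\mu\tau)\,d\tau=4\mu^{1/2}$.

*Step 3: cancellation.* We prove the following formulas for $t\ge1$. When $\mu>\frac12$ they, and (5.1), follow directly from Step 1. So we may use (5.9).

Apply (5.9) to $\mathcal E^+$ with $\omega=\mu$, and to $v$ with $\omega=\lambda$. By (3.4), (5.2), (5.5) and (5.8),
$$
z^+=\kappa A\sigma\phi+O(\mu^{3/2}),\qquad z^-=i\,v\cdot Q\zeta+O(\lambda\mu^{1/2}).
$$
Next take $k=Z$, $f(s)=c\,z_s^+$ and $\omega(s)=\lambda(t)\mu(s)$. Then (5.6) becomes
$$
\mathcal E_1=\tfrac i2\kappa A\,n\cdot y+ig\kappa A\sigma\,v\cdot\zeta+O(\lambda\mu^{3/2}).
$$
Finally apply (5.9) to the odd function $\mathcal E_1$, with $k=R$, $p=\frac52$ and $\omega=\lambda\mu$. Substituting in (5.7) and using (3.3), we get
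$$
N=F-A^2\operatorname{Re}(i\kappa n)+2gA\operatorname{Re}\big[i(\kappa\sigma+\overline{\kappa\sigma})\big]\,(\phi\nabla W,v\cdot Q\zeta)+O(\lambda\mu^{3/2}).
$$
The third term vanishes. The second equals $a(\operatorname{Re}n-\operatorname{Im}n)=a\mathcal N$. ∎

This last cancellation is the reason the decay exponent does not depend on $g$.

## 6. A maximum principle

Define
$$
\mathcal F(t)=\int_0^t\big(m(\theta)c-v(t)\big)\tau^{-3/2}ds-2t^{-1/2}v(t).
$$
Insert $c-v(t)=-\tau^{-1}\int_0^\tau(\tau-r)\dot v(t-r)\,dr$ and interchange the integrals. This gives the identity
$$
a\mathcal F=a\mathcal N-b\,(j*\dot v+jv_0). \tag{6.1}
$$

**Lemma 6.1.** There are absolute constants $\alpha_0\in(\frac12,\frac34)$ and $c_0>0$ with the following property. If $v\in C^1[0,t]$, $\ell=|v(t)|>0$, and $|v(s)|\le\ell\,(t/s)^{\alpha_0}$ for $0<s\le t$, then
$$
\ell^{-1}v(t)\cdot\mathcal F(t)\le-c_0\,\ell\,(\ell+t^{-1/2}).
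$$

*Proof.* Let $\bar m$ be piecewise linear through the points $(0,1)$, $(\frac13,\frac23)$, $(1,1)$, $(\frac32,\sqrt2)$, and constant thereafter. Then $|m|\le\bar m$. Indeed, $m^2=1-\sin2\theta$ is at most $(1-\theta)^2$ on $[0,\frac13]$, at most $\frac49$ on $[\frac13,1]$, at most $1$ on $[1,\frac32]$, and at most $2$ everywhere.

The function $G_\tau(x)=x\,\bar m(\tau x^2/4)$ has derivative $\bar m+2\theta\bar m'$. So it is nondecreasing and Lipschitz, uniformly in $\tau$.

The function $J(x)=\int_0^x(\bar m-1)\theta^{-3/2}d\theta$ decreases on $[0,1]$ and increases afterwards. Moreover,
$$
J(\infty)\le-\frac2{\sqrt3}+2(\sqrt2-1)<0.
$$
Hence $J(x)\le-c_1\min(1,\sqrt x)$ for some $c_1>0$.

If $|v(s)|\le\ell(t/s)^\alpha$, then $|c|\le\ell\chi_\alpha(s/t)$, where $\chi_\alpha(x)=(1-x)^{-1}\int_x^1y^{-\alpha}dy$. Therefore
$$
\ell^{-1}v(t)\cdot\mathcal F\le I_\alpha:=\int_0^t\big[G_\tau(\ell\chi_\alpha(s/t))-\ell\big]\tau^{-3/2}ds-2\ell t^{-1/2}.
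$$
For $\alpha=\frac12$ substitute $\rho=(\sqrt t-\sqrt s)/(\sqrt t+\sqrt s)$. Then
$$
\chi_{1/2}=1+\rho,\qquad\tau=\frac{4t\rho}{(1+\rho)^2},\qquad\tau^{-3/2}d\tau=\frac{(1-\rho)\,d\rho}{2\sqrt t\,\rho^{3/2}}.
$$
It follows that
$$
I_{1/2}=-\frac{4\ell}{3\sqrt t}+\frac\ell{2\sqrt t}\int_0^1\big(\bar m(\ell^2t\rho)-1\big)\frac{1-\rho^2}{\rho^{3/2}}\,d\rho=-\frac{4\ell}{3\sqrt t}+\ell^2\int_0^1J(\ell^2t\rho)\,\rho\,d\rho .
$$
Considering $\ell^2t\le1$ and $\ell^2t\ge1$ separately, we obtain $I_{1/2}\le-2c_0\ell(\ell+t^{-1/2})$. Finally,
$$
|I_\alpha-I_{1/2}|\lesssim\ell t^{-1/2}\int_0^1(\chi_\alpha-\chi_{1/2})(1-x)^{-3/2}dx,
$$
and this integral tends to zero as $\alpha\downarrow\frac12$. ∎

**Proposition 6.2.** For each $E$ there is $\epsilon_0>0$ such that the following holds for every $B>0$. If (H) holds on $[0,t]$ with $\alpha=\alpha_0$, and $\mu(t)\le\epsilon_0$, then $|v(t)|<\lambda(t)$.

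*Proof.* Here $o(\cdot)$ refers to $\epsilon_0\to0$, uniformly in $B$ and $t$. Note that $\langle t\rangle\ge\epsilon_0^{-2}$.

By (5.1) and (5.8), rule (5.9) applies to $N-F$ with $\omega=\lambda\mu$ and $k=K'$. Since $M^{-1}+\int K'=0$, (3.9) gives
$$
|\dot v|\lesssim\lambda\mu^{3/2}+(B+B^2)t^{-3/2}\lesssim\lambda\mu\,\big(\mu^{1/2}+t^{2\alpha_0-3/2}\big)=o(\lambda\mu).
$$
The same holds throughout $[t/2,t]$. The interval $[0,t/2]$ contributes $O((B+B^2)t^{-3/2})$ to $q*\dot v$. Thus, by (3.7),
$$
N-b(j*\dot v+jv_0)=M\dot v+q*\dot v+qv_0=o(\lambda\mu).
$$
Also $F=o(\lambda\mu)$. Now (5.1) and (6.1) give $\mathcal F(t)=o(\lambda\mu)$.

If $|v(t)|=\lambda(t)$, Lemma 6.1 applies, because $\langle t\rangle/\langle s\rangle\le t/s$. It gives $|\mathcal F(t)|\ge c_0\lambda\mu$, a contradiction for small $\epsilon_0$. ∎

**Corollary 6.3.** In the settings of Theorems 1 and 2, (H) holds on $[0,\infty)$ with $\alpha=\alpha_0$ and some $B$. The bounds of Lemma 3.2 hold for all times. In Theorem 2 one may take $B=Cd_0$, where $d_0=|v_0|+d$.

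*Proof.* For Theorem 1, take $E$ from Lemma 3.2(1). By Lemma 3.1, $\epsilon_0$ is uniform for small $g$. Choose $g_0\le g(\epsilon_0/2)$, with $g(\cdot)$ from Proposition 4.1. This choice does not depend on the data.

Suppose $\langle t\rangle^{\alpha_0}|v(t)|$ is unbounded. Then there are $t_n\to\infty$ at which it equals its maximum $B_n$ over $[0,t_n]$, and $B_n\to\infty$. For large $n$, (H) holds on $[0,t_n]$ with $B=B_n$, and
$$
\mu(t_n)=|v(t_n)|+\langle t_n\rangle^{-1/2}\le\epsilon_0.
$$
This contradicts Proposition 6.2.

For Theorem 2, take $E$ from Lemma 3.2(2), and fix $t_0$ with $2\langle t_0\rangle^{-1/2}\le\epsilon_0$. Zero data give $v\equiv0$, by symmetry. Lipschitz dependence therefore gives
$$
|v|\le C(|v_0|+\|u_0\|_2)\quad\text{on }[0,t_0]. \tag{6.2}
$$
Take $B=C'd_0$ with $C'$ large, and $d_0>0$ so small that $B\le\min(1,B_1)$. Then $|v|<\lambda$ on $[0,t_0]$. By Lemma 3.2, (H) holds as long as $|v|\le\lambda$. For $t\ge t_0$ we have $\mu\le\epsilon_0$, so Proposition 6.2 excludes a first time with $|v|=\lambda$. ∎

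## 7. The exact decay law

Put
$$
\Psi(p)=1+2\sqrt\pi\,\frac{\Gamma(p+1)}{\Gamma(p-\frac12)},\qquad\operatorname{Re}p>-1 .
$$

**Lemma 7.1.** The only zeros of $\Psi$ are $0$ and $-\nu$. Both are simple, and $0<\nu<\frac14$.

*Proof.* Write $(1-x)^{-3/2}-1=\sum_{n\ge1}a_nx^n$, where $a_n>0$. The beta integral gives
$$
\frac{\Psi(p)}p=3+\int_0^1\big((1-x)^{-3/2}-1\big)(1-x^{p-1})\,dx=3+\sum_{n\ge1}a_n\Big(\frac1{n+1}-\frac1{n+p}\Big).
$$
The imaginary part of this function has the sign of $\operatorname{Im}p$, and its derivative on $(-1,\infty)$ is positive. At $p=0$ it equals $2-2\log2>0$. At $p=-\frac14$ it is negative, since
$$
\Psi(-\tfrac14)=1-\tfrac32\sqrt\pi\,\Gamma(\tfrac34)/\Gamma(\tfrac14)>0.
$$
Here we used $\Gamma(\frac34)<1.3$ and $\Gamma(\frac14)>3.6$. Finally, $\Psi(-\nu)=0$ is the equation defining $\nu$ in §1. ∎

The threshold $\delta^*$ is defined by $\Omega(\delta^*)=1$, where $\Omega$ is the strictly increasing function in [EG, (2.1)]. Evaluating its beta integrals gives
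$$
\Omega(\tfrac12-p)-1=\Psi(p)\Big(\frac1{\pi p(2p-1)}+\frac1{1-\Psi(p)}\Big).
$$
Hence $\delta^*=\frac12+\nu$.

**Lemma 7.2.** Let $\frac12<\alpha<1$, $\alpha<\beta\le\alpha+\frac14$ and $B\le B'$. Put $r=N+\frac23at^{-3/2}X$. Suppose that, for all $t>0$,
$$
|v|\le B\langle t\rangle^{-\alpha},\qquad|N|\le B\langle t\rangle^{-\alpha-1/2},\qquad|r|\le B't^{-1/2}\langle t\rangle^{-\beta}.
$$

1. If $\beta<1$, then $|v|\lesssim B'\langle t\rangle^{-\beta}$.
2. If $\beta>1+\nu$, then $v=\Lambda t^{-1-\nu}+O(B't^{-\beta})$, where
$$
\Lambda=C_*\int_0^\infty t^{1/2+\nu}r(t)\,dt+O(B),\qquad C_*=-\frac{3\nu}{2a\Psi'(-\nu)}\ne0 .
$$

*Proof.* Let $I(t)=Mv_0+\int_0^tN$. By (3.7), $I=Mv+(bj+q)*v=O(B\langle t\rangle^{1/2-\alpha})$. This tends to zero, so $I(t)=-\int_t^\infty N$. Integrating (3.9) gives $X=K*I$. Therefore
$$
X=\mathcal TX+f,\qquad\mathcal TX:=\frac1{2\sqrt\pi}\,j*\!\int_{\cdot}^\infty s^{-3/2}X_s\,ds,\qquad f:=K_1*I-\frac3{2a}\mathcal T[t^{3/2}r]. \tag{7.1}
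$$
The hypotheses give $|f|\lesssim B'\min(t^{1/2},t^{1-\beta})$.

The operator $\mathcal T$ has a positive kernel and commutes with dilations. The beta integral gives
$$
\mathcal Tt^p=(1-\Psi(p))^{-1}t^p\qquad(|\operatorname{Re}p|<\tfrac12).
$$
For the Mellin transform $\mathcal Mf(p)=\int_0^\infty f(t)t^{-p-1}dt$, Fubini's theorem yields
$$
\mathcal MX=(1-1/\Psi)\,\mathcal Mf\qquad(1-\alpha<\operatorname{Re}p<\tfrac12).
$$
By Stirling's formula, $|\Psi(p)|$ is comparable to $|p|^{3/2}$ for large $p$ with $\operatorname{Re}p\ge-\frac12$. Hence
$$
X_t=f(t)-\int_0^\infty\varrho(t/s)f(s)\frac{ds}s,\qquad\varrho(t)=\frac1{2\pi i}\int_{\operatorname{Re}p=1/4}\frac{t^p}{\Psi(p)}\,dp .
$$
Moving the contour to the right shows that $\varrho=0$ for $t<1$. Moving it to $\operatorname{Re}p=-\frac12$ and using Lemma 7.1 gives
$$
\varrho(t)=\frac1{\Psi'(0)}+\frac{t^{-\nu}}{\Psi'(-\nu)}+O(t^{-1/2})\qquad(t\ge1).
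$$
In case 1 we obtain $|X_t|\lesssim B't^{1-\beta}$ for all $t>0$. In case 2 we obtain, for all $t>0$,
$$
X_t=X_\infty+\Lambda't^{-\nu}+O(B't^{1-\beta}),\qquad\Lambda'=-\frac{\mathcal Mf(-\nu)}{\Psi'(-\nu)}.
$$
In that case $\alpha>\frac12+\nu$, so (7.1) gives $\mathcal Mf(-\nu)=-\frac3{2a}\int_0^\infty t^{1/2+\nu}r\,dt+O(B)$.

To recover $v$, use $Mv_0=-\int_0^\infty N$ in (3.9). For $t\ge1$,
$$
v=b^{-1}\mathcal SN+O(Bt^{-\alpha-1/2}),\qquad\mathcal SN:=\int_0^\infty\big[j(t-s)\mathbf 1_{s<t}-j(t)\big]N(s)\,ds. \tag{7.2}
$$
For $1<k<2$, the operator $\mathcal S$ maps $O(t^{-k})$ to $O(t^{1/2-k})$, and
$$
\mathcal St^{-k}=\frac{\Gamma(1-k)}{\Gamma(\frac32-k)}\,t^{1/2-k}.
$$
Insert $N=-\frac23at^{-3/2}X+r$. This proves case 1. In case 2, $X_\infty$ contributes nothing, since $\mathcal St^{-3/2}=0$. The term $\Lambda't^{-\nu}$ contributes $-\nu\Lambda't^{-1-\nu}$, since $\Psi(-\nu)=0$. ∎

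**Proof of Theorems 1 and 2.** Start from Corollary 6.3, enlarging $E$ so that $B\le E$. If (H) holds on $[0,\infty)$ with exponent $\alpha$, then (5.1) and (5.3) give $r-F=O(\lambda^2+\lambda\mu^{3/2})$ for $t\ge1$. For $t\le1$ we have $r-F=O(Bt^{-1/2})$. Hence
$$
|r-F|\lesssim Bt^{-1/2}\langle t\rangle^{-\beta}\qquad\text{for }\beta\le\min(2\alpha-\tfrac12,\ \alpha+\tfrac14). \tag{7.3}
$$
Since $|F|\le B\langle t\rangle^{-3/2}$, finitely many applications of Lemma 7.2(1) give
$$
|v|\lesssim B\langle t\rangle^{-\alpha}\qquad\text{for every }\alpha<1.
$$
Fix $\alpha\in(\frac34+\nu,1)$. Then (7.3) holds with $\beta=\alpha+\frac14$.

It remains to improve the bound on $F$. We have $|e^{i\theta}-1|+|c|\lesssim B\langle t\rangle^{1/2-\alpha}$ and $\|\langle x\rangle u_0\|_{L^1\cap L^2}\lesssim d$. Also
$$
\eta^0_t=e^{i\theta}e^{ic\cdot y/2}e^{it\Delta}e^{-ic\cdot y/2}u_0,
$$
where $c$ and $\theta$ are taken at $s=0$. So (3.10) and Lemma 3.2 give
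$$
\eta=gT*\eta+e^{it\Delta}u_0+O(Bd\langle t\rangle^{-1-\alpha}).
$$
Applying $\mathcal G$, we find
$$
\|\eta_t-e^{-ith}u_0\|\lesssim Bd\langle t\rangle^{-3/2},\qquad\|\eta_t^--e^{-ith}u_0^-\|\lesssim Bd\langle t\rangle^{-1-\alpha}. \tag{7.4}
$$
Put $F_0=\mathcal Le^{-ith}u_0$. By (3.11) and $\|z\|\lesssim\langle t\rangle^{-1/2}$,
$$
|F-F_0|\lesssim Bd\langle t\rangle^{-1-\alpha}+\langle t\rangle^{-1/2}\|\eta_t\|+\|\eta_t\|^2. \tag{7.5}
$$

Since $\int u_0^-=0$ and $|e^{i|y-y'|^2/4t}-1|\lesssim|y-y'|/\sqrt t$, we have $\|e^{it\Delta}u_0^-\|\lesssim d\langle t\rangle^{-2}$. The operator $\mathcal G$ preserves this bound on odd functions. Thus $F_0=O(\langle t\rangle^{-2})$ and $F=O(\langle t\rangle^{-1-\alpha})$.

Lemma 7.2(2) now applies with $\beta=\alpha+\frac14$. Since $\alpha$ can be arbitrarily close to $1$, this proves the first half of (1.2).

For the second half, write
$$
u_t(X_t+\cdot)-u_*=\eta_t^0+g\int_0^tU\eta_s\,ds+gT*z+\mathcal E .
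$$
For $|n|\le1$, estimate (3.1) remains true when the target norm is $\|\langle y\rangle^{-3}\cdot\|_2$. So does the bound on $\eta^0$. Each term is therefore $O(t^{-1/2})$ in that norm. ∎

## 8. Proof of Theorem 3

Let $L\ge1$ and $\xi\in\mathbb C$ with $|\xi|=1$. Take
$$
v_0=0,\qquad u_0=\varepsilon\,\xi\,x_1e^{-|x|^2/4L}.
$$
Constants below are independent of $L$ and $\varepsilon$. Explicitly,
$$
e^{it\Delta}u_0=\varepsilon\xi\,(1+it/L)^{-5/2}\,y_1\,e^{-|y|^2/4(L+it)}.
$$
This function is odd, so applying $\mathcal G$ gives
$$
\|e^{-ith}u_0\|\lesssim\varepsilon\langle t/L\rangle^{-5/2}\le\varepsilon L^{3/2}\langle t\rangle^{-3/2}. \tag{8.1}
$$

For fixed $s>0$, dominated convergence gives $\varepsilon^{-1}e^{-iLsh}u_0\to\xi(1+is)^{-5/2}Qy_1$ in $\mathcal H$ as $L\to\infty$. By (3.3), (8.1) and dominated convergence again,
$$
\int_0^\infty t^{1/2+\nu}F_0\,dt=\varepsilon L^{3/2+\nu}\big(-2A\operatorname{Re}(\xi J_\nu)\,\mathbf e_1+o(1)\big). \tag{8.2}
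$$
Here $o(1)$ does not depend on $\varepsilon$. Rotating the contour gives
$$
J_\nu:=\int_0^\infty\frac{s^{1/2+\nu}}{(1+is)^{5/2}}\,ds=e^{-i\pi(3/2+\nu)/2}\,\frac{\Gamma(\frac32+\nu)\Gamma(1-\nu)}{\Gamma(\frac52)}\neq0 .
$$
Choose $\xi$ so that $\xi J_\nu>0$.

For fixed $L$ we have $d=O_L(\varepsilon)$. Take $\varepsilon$ small depending on $L$, so that Theorem 2 applies and $d^2\le\varepsilon L^{3/2}\ll1$. Corollary 6.3 allows $B=Cd$ in (7.4). Together with (8.1), this gives
$$
\|\eta_t\|+|F(t)|\lesssim\varepsilon L^{3/2}\langle t\rangle^{-3/2}.
$$
Moreover, $\|u_0\|_2\lesssim\varepsilon L^{5/4}$. By (6.2) and Proposition 6.2, the continuity argument of Corollary 6.3 now gives (H) on $[0,\infty)$ with $\alpha=\alpha_0$ and $B=C\varepsilon L^{3/2}\le1$.

Repeat the final argument of §7 with this $B$. By (7.3) and (7.5),
$$
\int_0^\infty t^{1/2+\nu}|r-F_0|\,dt\lesssim B.
$$
Lemma 7.2(2) and (8.2) yield
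$$
\Lambda=\varepsilon L^{3/2+\nu}\big(-2AC_*|J_\nu|\,\mathbf e_1+o(1)+O(L^{-\nu})\big).
$$
Fix $L$ large. Then $\Lambda\ne0$ for all sufficiently small $\varepsilon>0$. ∎
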